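\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{The Dimension of Sets that Block Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem*{Def}{Definition}
\newtheorem*{Conj}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ldim}{\underline{\dim}_{M}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mN}{\mathcal N}
\newcommand{\mT}{\mathcal T}
\newcommand{\mR}{\mathbb R}

\begin{document}

\begin{abstract}
Lafont--Schmidt and Burns--Gutkin proved that in a compact nonflat manifold of nonpositive curvature, no finite set blocks the light between two points. We replace finiteness by the optimal bound on dimension. If the manifold has dimension $n$ and its Euclidean de Rham factor has dimension $k$, then every compact blocking set that omits the two points has lower Minkowski dimension at least $n-\max(k,1)$. In rank one the same bound holds for Hausdorff dimension. For an arbitrary compact manifold with curvature at least $-1$, we show that the lower Minkowski dimension of such a set is at least the volume entropy.
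\end{abstract}

\maketitle

\section{Introduction}

How large must an obstacle be if it is to hide one point of a manifold from another? In what follows $M$ is a smooth, compact, connected Riemannian $n$-manifold without boundary, $X$ is its universal cover, and $\Gamma$ is the deck group. Geodesic segments have positive length, and the points $x,y\in M$ may coincide.

\begin{Def}[Shade]
A shade for $(x,y)$ is a compact set $K\subset M-\{x,y\}$ that meets every geodesic segment from $x$ to $y$.
\end{Def}

Every geodesic from $x$ to $y$ contains a light ray in the sense of \cite{LS}, that is, a geodesic from $x$ to $y$ whose interior avoids both points. The shades are therefore the compact blocking sets of \cite{LS} that omit $x$ and $y$. Compactness is essential: any countable family of light rays is blocked by a sequence converging rapidly to $x$.

A small sphere about $x$ is always a shade, and it has dimension $n-1$. At the other extreme, every pair of points in a flat manifold has a finite shade (see \cite{GuSc}). We start from the following result of \cite{LS} and \cite{BuGu}.

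\vskip 5pt
\noindent{\bf Theorem:} (Lafont and Schmidt; Burns and Gutkin) If $M$ has no conjugate points and $h_{top}>0$, then no pair of points has a finite shade. In particular, this holds when $M$ is nonpositively curved and not flat.
\vskip 5pt

The locally symmetric case is due to Gutkin and Schroeder \cite{GuSc}, and Bangert and Gutkin \cite{BaGu} treated arbitrary metrics on surfaces of genus at least two. Under the hypotheses of the theorem, Gutkin \cite{Gu} showed that the number of points needed to block the rays of length at most $T$ grows exponentially, at rate at least $h_{top}/2$. All of these results concern finite obstacles.

Let $\mN(K,r)$ be the least number of balls of radius $r$, centered in $K$, that cover $K$. The \emph{lower Minkowski dimension} of $K$ is
$$\ldim K=\liminf_{r\to0}\frac{\log \mN(K,r)}{\log(1/r)}.$$
Our main result is proved in section 5.

\begin{Thm}\label{main}
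Let $M$ be nonpositively curved, and let $k$ be the dimension of the Euclidean de Rham factor of $X$. Then every shade $K$, for every pair $(x,y)$, satisfies
$$\ldim K\ \ge\ n-\max(k,1).$$
The bound is attained for every pair if $k\le1$, and also if $M$ is finitely covered by the Riemannian product of a flat $k$-torus with another manifold.
\end{Thm}

Thus, in the absence of a Euclidean factor, no shade has smaller dimension than a sphere about the source. For example, no finite union of compact submanifolds of codimension two is a shade. It also follows that a nonpositively curved $M$ is flat as soon as one pair of points has a shade with $\ldim K<1$.

A nonpositively curved manifold of dimension $n\geq2$ has \emph{rank one} if some geodesic carries no nonzero perpendicular parallel Jacobi field. This includes all negatively curved manifolds. For this class, section 3 gives the stronger bound for Hausdorff dimension.

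\begin{Thm}\label{haus}
Let $M$ be nonpositively curved of rank one. For every pair $(x,y)$, the least Hausdorff dimension of a shade is $n-1$.
\end{Thm}

In section 2 we drop all assumptions on the sign of the curvature and on conjugate points. Let $h_{vol}=\lim_{R\to\infty}R^{-1}\log\vol B(p,R)$, $p\in X$, denote the volume entropy \cite{Man}.

\begin{Thm}\label{ent}
If the sectional curvatures of $M$ are at least $-\kappa^2$, where $\kappa>0$, then every shade satisfies $\ldim K\ge h_{vol}/\kappa$.
\end{Thm}

This is sharp for hyperbolic manifolds. Since $h_{vol}=h_{top}$ in the absence of conjugate points \cite{FM}, it contains the theorem quoted above.

We do not determine the least dimension of a shade when $k\ge2$ and no finite cover splits off a flat $k$-torus. We have also not been able to prove the following common extension of theorems \ref{main} and \ref{haus}.

\begin{Conj}
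Theorem \ref{main} holds for Hausdorff dimension.
\end{Conj}

Infinite orbits that avoid small sets have been studied extensively; see Dolgopyat \cite{Do1} and An, Guan and Kleinbock \cite{AGK}. The use of symbolic dynamics to avoid a set of small Hausdorff dimension appears in \cite{Do1}. In our problem both endpoints are prescribed, and the flow need not be uniformly hyperbolic. Products present a further difficulty. The position of a geodesic in a product depends on the ratios of the lengths of its components, so we must show that these lengths do not concentrate. This is done in section 4.

\section{Shades and Entropy}

The proofs in \cite{LS} and \cite{BuGu} cut each ray at a blocking point and count the shorter halves. To prove theorem \ref{ent} we add one observation: minimizing rays from a point through a ball of radius $r$ stay together for a further time $\log(1/r)$.

\begin{proof}[Proof of theorem \ref{ent}]
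Rescale so that $\kappa=1$, put $h=h_{vol}$, and fix $\epsilon>0$. A ball of radius $R$ in $X$ contains at most $Ce^{(h+\epsilon)R}$ lifts of any point of $M$, and at least $e^{(h-\epsilon)R}$ lifts when $R$ is large. Let $c=d(K,\{x,y\})$, let $r<c/2$ be small, and put $T=\log(1/r)$. Choose a shortest geodesic in each homotopy class of paths from $x$ to $y$, and keep those of length at most $2T$. There are at least $e^{2(h-\epsilon)T}$ of them. Each meets $K$ within time $T$ of one of its ends.

Fix $z\in K$. We count the chosen geodesics that meet $B(z,r)$ within time $T$ of $x$. Lift them to minimizing geodesics starting at a point $\tilde x$. Let $\tilde z$ be a lift of $z$ with $t=d(\tilde x,\tilde z)\le T+1$, and note that $t\ge c$. If two of the lifts $\sigma,\sigma'$ meet $B(\tilde z,r)$, then $d(\sigma(t),\sigma'(t))\le4r$. By Toponogov's monotonicity of comparison angles,
$$\sinh\frac{d(\sigma(u),\sigma'(u))}2\le \frac{\sinh u}{\sinh t}\,\sinh(2r)\le C\qquad (t\le u\le t+T),$$
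as long as both are defined.

Let $\sigma_0$ be the longest lift meeting $B(\tilde z,r)$. Those of length at most $t+T$ end within bounded distance of $\sigma_0$, so there are at most $CT$ of them. The others end within $T-t+C$ of $\sigma_0(t+T)$, so there are at most $Ce^{(h+\epsilon)(T-t)}$ of them. Summing over $\tilde z$ gives at most $CT^2e^{(h+\epsilon)T}$ geodesics. The same count applies at $y$. Hence
$$e^{2(h-\epsilon)T}\le C\,\mN(K,r)\,T^2e^{(h+\epsilon)T},$$
and $\ldim K\ge h-3\epsilon$.
\end{proof}

\section{Blocking Light in Rank One}

In this section and the next, $M$ is nonpositively curved of rank one and $\nu=n-1$. We construct a large family of geodesics from $x$ to $y$, indexed by words in a finite alphabet. The construction is a version of Katok's horseshoes \cite{Ka}, adapted to prescribed endpoints. Convexity of the distance function on $X$ is used throughout.

We first recall some facts about spheres (see \cite{HI}). For a unit vector $v$ with geodesic $\gamma_v$, let $U_t(v)$ be the Hessian of $d(\gamma_v(-t),\cdot)$ on $v^\perp$. As $t\to\infty$ these nonnegative operators decrease to an operator $U(v)$ that is continuous in $v$. The convergence is uniform by Dini's theorem. Put $\phi(v)=\tr U(v)$. As in \cite{BCFT}, let $\lambda(v)$ be the smallest of the eigenvalues of $U(v)$ and $U(-v)$.

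The radial flow on the spheres about a point expands lengths at rate at least $\lambda$, and expands area at rate $\tr U_t\ge\phi$. Flowing outward for time $\rho$ shows that
\begin{equation}\label{area}
\area\big(S(p,t)\cap B(z,\rho)\big)\le \rho^{-1}\vol B(z,2\rho)\le C\rho^{\nu}\qquad(\rho\le1).
\end{equation}

The function $\lambda$ is not identically zero. Indeed, by the rank one hypothesis there is an $l$ and a nonempty open set of vectors $v$ for which no nonzero perpendicular Jacobi field is parallel along $\gamma_v([-l,l])$. Take such a $v$ that is recurrent in both directions. A nonzero vector in the kernel of $U(\pm v)$ would give a Jacobi field of constant length, hence parallel, along a half of $\gamma_v$. This contradicts recurrence.

By Birkhoff's theorem there is therefore a $\chi>0$ for which
$$E=\Big\{v \ \Big|\ \lambda(v)>0,\ \lim_{t\to\infty}\frac1t\int_0^t\lambda(\dot\gamma_v)>3\chi\Big\}$$
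has positive Liouville measure. Fix $v_0\in E$ such that every neighborhood of $v_0$ meets $E$ in positive measure. Lift $v_0$ to a vector based at a point $o\in X$. Since $\lambda(v_0)>0$, we may fix $l\ge2$ so that no nonzero perpendicular Jacobi field is parallel along $\gamma_{v_0}([-l,l])$.

\begin{Lem}\label{chain}
There is a $C_0\geq1$ such that the following holds for all small $\eta>0$. Let $p_0,\dots,p_{m+1}$ be the vertices of a broken geodesic in $X$ with sides of length at least $l$. Suppose that for $1\le j\le m$ we have $p_j=h_jo$ with $h_j\in\Gamma$, and that the incoming and outgoing directions at $p_j$ are within $\eta$ of $h_jv_0$. Then $\sigma=[p_0,p_{m+1}]$ passes within $C_0\eta$ of $p_1,\dots,p_m$, in this order.
\end{Lem}

\begin{proof}
Put $z_\pm=\gamma_{v_0}(\pm l)$. The length of a nonzero perpendicular Jacobi field $J$ along $\gamma_{v_0}$ is convex and is not constant on $[-l,l]$. By compactness, $|J(0)|\le\beta'\max|J(\pm l)|$ for some $\beta'<1$. Since geodesics depend smoothly on their endpoints, there are $\beta<1$ and $\delta^*>0$ with this property: if $d(q_\pm,z_\pm)\le\delta\le\delta^*$, then $[q_-,q_+]$ passes within $\beta\delta$ of $o$.

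Let $D=\max_j d(p_j,\sigma)$. After translating, we may assume that the maximum is attained at a vertex with $h_j=1$. The whole broken geodesic lies within $D$ of $\sigma$. Hence $z_\pm$ lie within $D'=D+C\eta$ of $\sigma$. Put $\delta=\min(D',\delta^*)$, and move $z_\pm$ a distance at most $\delta$ toward $\sigma$ to obtain points $q_\pm$ within $D'-\delta$ of $\sigma$. The segment $[q_-,q_+]$ also lies within $D'-\delta$ of $\sigma$, so
$$D\le\beta\delta+D'-\delta.$$
Thus $\delta\le C\eta/(1-\beta)$. For small $\eta$ this forces $\delta=D'$, which bounds $D$.

The piece of $\sigma$ between the points nearest to $p_j$ and $p_{j+1}$ is now $C^1$-close to $[p_j,p_{j+1}]$. Consecutive pieces therefore have the same orientation, which gives the order.
\end{proof}

Fix a number $0<s<\nu$ and put $\epsilon_0=\chi(\nu-s)/2$.

\begin{Lem}\label{alph}
For all small $\eta$ there are an arbitrarily large $T$, a finite set $\mA\subset\Gamma$, and a probability measure $P$ on $\mA$ such that for each $a\in\mA$:
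\begin{enumerate}
\item the length of $[o,ao]$ is within $\eta$ of $T$, and its initial and final directions are within $\eta$ of $v_0$ and $av_0$;
\item every unit speed geodesic $c$ from $B(o,4C_0\eta)$ to $B(ao,4C_0\eta)$ satisfies, for both signs,
$$\int\lambda(\dot c)\ge2\chi T,\qquad \int\phi(\pm\dot c)\le\epsilon_0T-\log P(a).$$
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a set $E'\subset E$ of positive measure, in a neighborhood of $v_0$ much smaller than $\eta$, on which $\int_0^T\lambda(\dot\gamma_v)\ge3\chi T$ for all $T$ beyond some fixed time. By Khintchine's recurrence theorem there are arbitrarily large $T$ for which $E_T=\{v\in E'\mid\dot\gamma_v(T)\in E'\}$ has measure bounded below independently of $T$. Lift $v\in E_T$ near $v_0$. Then $\dot\gamma_v(T)$ is near $av_0$ for a unique $a\in\Gamma$, and (1) holds. Let $P$ be the distribution of $a$ under normalized Liouville measure on $E_T$, and let $\mA$ be its support.

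Any two geodesics $c$ as in (2) are uniformly $C^1$-close. For small $\eta$, their integrals of $\lambda$, or of $\phi(\pm\,\cdot)$, differ by at most $\min(\chi,\epsilon_0/2)T$. This gives the first inequality.

Fix a footpoint $q$. The map $v\mapsto\exp_q(Tv)$ sends the unit vectors at $q$ that produce $a$ into $S(q,T)\cap B(ao,1)$, with Jacobian at least $\exp\int_1^T\phi(\dot\gamma_v)$. Using \eqref{area} and integrating over $q$, we find
$$P(a)\le C\exp\Big(\epsilon_0T/2-\int\phi(\dot c)\Big),$$
with $C$ independent of $T$. For large $T$ this is the second inequality with the plus sign. Liouville measure is invariant, so the same argument in backward time gives the minus sign.
\end{proof}

We fix such an alphabet, with $C_0\eta$ much smaller than $1$ and than the injectivity radius. From now on constants may depend on it. A \emph{word} $w=a_1\cdots a_m\in\mA^m$ has probability $P(w)=\prod P(a_j)$. We write $w_j=a_1\cdots a_j$ and $w_0=1$, and we put
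$$\delta_m=e^{-\chi Tm},\qquad B_w=\overline B(wo,3C_0\eta).$$
A geodesic \emph{follows} $w$ if it passes within $4C_0\eta$ of $w_0o,\dots,w_mo$ in this order. A geodesic follows at most one word with $m$ letters. Indeed, $w_jo$ determines $w_{j+1}o$ as the unique orbit point close to the geodesic a time $T$ later.

Choose lifts $\tilde x,\tilde y$ of $x,y$ within $\Diam(M)$ of $\gamma_{v_0}(-t)$ and $\gamma_{v_0}(t)$, with $t$ large. Then $[\tilde x,o]$ and $[o,\tilde y]$ have length at least $l$, and their directions at $o$ are within $\eta$ of $v_0$. Each word $W$ gives a geodesic
$$\sigma_W=[\tilde x,W\tilde y],$$
which projects to a geodesic from $x$ to $y$.

Call $p\in X$ a \emph{source} if $d(p,o)\le2C_0\eta$, or if $p=h^{-1}\tilde x$ or $p=h^{-1}o$ for some word $h$. Lemma \ref{chain} and convexity give two facts about a source $p$ and words $w,w'$:
\begin{itemize}
\item the geodesics from $p$ to $ww'o$ and to $ww'\tilde y$ meet $B_w$;
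\item every geodesic from $p$ to a point of $B_w$ follows $w$.
\end{itemize}
The setup is unchanged if we read words backward and replace $(v_0,a,\tilde x,\tilde y)$ by $(-v_0,a^{-1},\tilde y,\tilde x)$. So each statement below also has a \emph{reversed} form.

\begin{Lem}\label{shadow}
For each $R\ge1$ there is a $C$ with the following property. Let $p$ be a source, and suppose that $t\ge1/R$ and $|t-d(p,o)|\le R$. For $w\in\mA^m$, $m\geq1$, let $D_w$ be the radial projection of $B_w$ to $S(p,t)$. Then:
\begin{enumerate}
\item[(a)] $\Diam(D_w)\le C\delta_m$;
\item[(b)] $P\{w\in\mA^m\mid D_w\cap B\ne\emptyset\}\le C\delta_m^{\,s}$ for each ball $B$ of radius $R\delta_m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both claims are trivial for bounded $m$, so we take $m$ large. Consider a ray from $p$ to a point of $B_w$. It follows $w$. By lemma \ref{alph} and the uniform convergence $U_u\to U$, its part between $S(p,t)$ and $B_w$ satisfies
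$$\int\lambda\ge2\chi Tm-C,\qquad \int\tr U_u\,du\le2\epsilon_0Tm-\log P(w)+C.$$
The first inequality makes the radial projection $C\delta_m$-Lipschitz on $B_w$, which proves (a). Computing $\vol(B_w)$ in polar coordinates about $p$, the second gives
$$P(w)\le Ce^{2\epsilon_0Tm}\area(D_w).$$
The sets $D_w$ are disjoint, since a ray follows at most one word. By (a) and \eqref{area}, those that meet $B$ have total area at most $C\delta_m^{\,\nu}$. Finally, $e^{2\epsilon_0Tm}\delta_m^{\,\nu}=\delta_m^{\,s}$.
\end{proof}

We will use the Lov\'asz local lemma \cite[lemma 5.1.1]{AS} in the following form. Suppose that each of finitely many events $A_i$ is independent of the family of events indexed outside a set $\mathcal D(i)$. If there are numbers $x_i\in[0,1)$ with $P(A_i)\le x_i\prod_{j\in \mathcal D(i)}(1-x_j)$, then with positive probability none of the events occurs.

\begin{proof}[Proof of theorem \ref{haus}]
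A small sphere about $x$ is a shade of dimension $\nu$. Suppose that $K$ is a shade with $\dim_HK<s'<s<\nu$, and use the alphabet constructed for $s$. For any $\kappa>0$, we can cover $K$ by finitely many balls $B(z_i,r_i)$ with $z_i\in K$, $r_i=\delta_{m_i}$, $m_i\geq1$, and
$$\sum_i m_ir_i^{s'}\le\kappa.$$
When $\kappa$ is small, all the $m_i$ are large. Let $W$ be a random word with $N>4\max m_i$ letters. Let $\sigma_W^j$ be the part of $\sigma_W$ within distance $R$ of $W_jo$. Here $R$ is a constant, chosen so that these parts, $0\le j\le N$, always cover $\sigma_W$.

Let $A_{ij}$ be the event that there is a word $W'\in\mA^N$, agreeing with $W$ at all positions in $(j-m_i,j+m_i]$, for which $\sigma^j_{W'}$ meets a lift of $B(z_i,r_i)$. This event depends only on the letters at those positions. We claim that
$$P(A_{ij})\le Cr_i^s,$$
with $C$ independent of the cover and of $N$.

By reversal we may assume that $j\le N/2$. Condition on the first $j$ letters. Put $p=W_j^{-1}\tilde x$, and let $w$ consist of the next $m_i$ letters. Suppose that $W'$ witnesses $A_{ij}$, and put $p'=(W'_j)^{-1}\tilde x$ and $q=(W'_j)^{-1}W'\tilde y$. Then $[p',q]$ passes within $r_i$ of one of the boundedly many lifts $z$ of $z_i$ in $B(o,R+1)$. The distances from $z$ to $p$ and to $q$ are at least $d(K,\{x,y\})$.

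If $j\le m_i$, then $p=p'$. Otherwise the reversed form of lemma \ref{shadow}(a), with source $q$, shows that $[p,q]$ passes within $Cr_i$ of $z$. In both cases $[p,q]$ meets $B_w$, so the projection $D_w\subset S(p,d(p,z))$ meets $B(z,Cr_i)$. The claim now follows from lemma \ref{shadow}(b).

The event $A_{ij}$ is independent of the family of $A_{i'j'}$ with $|j-j'|\ge m_i+m_{i'}$. For each $i'$ this excludes at most $4m_im_{i'}$ values of $j'$. With $x_{ij}=r_i^{s'}$, the hypothesis of the local lemma therefore follows from
$$Cr_i^s\le r_i^{s'}e^{-8\kappa m_i}.$$
This holds for small $\kappa$, because $r_i^{s-s'}=e^{-(s-s')\chi Tm_i}$. So some $\sigma_W$ projects to a geodesic from $x$ to $y$ that misses $K$, a contradiction.
\end{proof}

\section{Lengths of Geodesics in Rank One}

We keep the notation of section 3 and show that the length of $\sigma_W$ does not concentrate in short intervals. The mechanism is the oscillation used by Dolgopyat \cite{Do2} and Liverani \cite{Li} for contact flows. Because $s$ may be taken close to $\nu$, it is enough to use the following elementary form of the fractal uncertainty principle (compare \cite{Dy}).

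\begin{Lem}\label{fup}
Let $|\xi|\ge1$. Let $\mu,\mu'$ be measures on the unit ball of $\mR^\nu$ that give mass at most $C|\xi|^{-s}$ to every ball of radius $1/|\xi|$. Then the operator $L^2(\mu)\to L^2(\mu')$ with kernel $e^{i\xi u\cdot u'}$ has norm at most $C'|\xi|^{\nu/2-s}$, where $C'$ depends only on $C$ and $\nu$.
\end{Lem}

\begin{proof}
Let $F(u')=\int f(u)e^{i\xi u\cdot u'}d\mu(u)$. By Schur's test,
$$\int|F(u')|^2e^{-|u'|^2}du'\le C\iint|f(u_1)f(u_2)|\,e^{-\xi^2|u_1-u_2|^2/4}\,d\mu\,d\mu\le C|\xi|^{-s}\|f\|^2.$$
The same bound holds for $|\xi|^{-j}$ times any partial derivative of $F$ of order $j$, since this function has the same form as $F$. Sobolev's inequality on each cube of a grid of mesh $1/|\xi|$ now gives $\int|F|^2d\mu'\le C|\xi|^{\nu-s}\,|\xi|^{-s}\|f\|^2$.
\end{proof}

The frame flow of $M$ is a smooth flow on a compact manifold. So there is a $\Lambda\ge1$ with the following property. If two geodesics have tangent vectors within $\rho$ at time $0$, then in suitable parallel frames their curvature operators differ by at most $C\rho e^{\Lambda|t|}$ at time $t$. Put
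$$\tau=\chi/(\chi+\Lambda).$$
This number does not depend on $s$ or on the alphabet. \emph{From now on we assume that $s>\nu-\tau/24$.} For words $\alpha,\beta$, put $\ell(\alpha,\beta)=d(\alpha^{-1}o,\beta o)$.

\begin{Lem}\label{op}
Let $|\xi|$ be large and let $\delta_m\le|\xi|^{-3}$. Then the operator $\mT$ on $L^2(\mA^m,P)$ with kernel $e^{i\xi\ell(\alpha,\beta)}$ has norm at most $C|\xi|^{-\tau/24}$.
\end{Lem}

\begin{proof}
Let $\Sigma$ be the image under $\exp_o$ of the ball of radius $3C_0\eta$ in $v_0^\perp=\mR^\nu$. We use these coordinates on $\Sigma$, and we put
$$F^-_\alpha=d(\alpha^{-1}o,\cdot)|_\Sigma,\qquad F^+_\beta=d(\beta o,\cdot)|_\Sigma.$$
These functions have uniformly bounded Hessians. Along $\Sigma$, the unit vectors $\nabla d(\alpha^{-1}o,\cdot)$ and $-\nabla d(\beta o,\cdot)$ are close to $v_0$, so they are smoothly determined by their tangential parts. Hence the only critical point of $F_\alpha^-+F_\beta^+$ is the point $z=z(\alpha,\beta)$ at which $[\alpha^{-1}o,\beta o]$ crosses $\Sigma$. It lies within $2C_0\eta$ of $o$, and the critical value is $\ell(\alpha,\beta)$. The Hessian there is uniformly positive, because $\lambda(v_0)>0$. Put $\zeta=\zeta(\alpha,\beta)=\nabla F^-_\alpha(z)=-\nabla F^+_\beta(z)$.

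Define $\rho$ by $|\xi|=\rho^{-2-\tau/2}$, so that $|\xi|^{-1/2}\le\rho\le|\xi|^{-1/3}$. Take a smooth partition of unity $\{\theta_Q\}$ of $\mR^{2\nu}$ by translates of a fixed bump function rescaled to size $\rho$. At most $C\rho^{-2\nu}$ of the supports contain a point $(z,\zeta)$. For each of these, choose such a point $(z_0,\zeta_0)$, coming from a pair $(\alpha_0,\beta_0)$, and put
$$u^-=\nabla F_\alpha^-(z_0)-\zeta_0,\qquad u^+=\nabla F_\beta^+(z_0)+\zeta_0,$$
$$A^-=D^2F^-_{\alpha_0}(z_0),\qquad A^+=D^2F^+_{\beta_0}(z_0),\qquad H=A^-+A^+.$$
For a suitable constant $C_1$, the function $\theta_Q(z,\zeta)$ of $(\alpha,\beta)$ vanishes outside the rectangle
$$Q^-\times Q^+=\{\alpha\mid|u^-|\le C_1\rho\}\times\{\beta\mid|u^+|\le C_1\rho\}.$$

We first show that for $\alpha\in Q^-$, $\beta\in Q^+$ and $e=O(\rho)$,
\begin{equation}\label{holder}
D^2F^-_\alpha(z_0+e)=A^-+O(\rho^\tau),\qquad D^2F^+_\beta(z_0+e)=A^++O(\rho^\tau).
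\end{equation}
Parametrize $[\alpha_0^{-1}o,z_0]$ and $[\alpha^{-1}o,z_0+e]$ so that both end at time $0$. Their final tangent vectors are $O(\rho)$ apart. Let $V_0,V$ be the Hessians along them of the distances from their initial points, and let $\mathcal R_0,\mathcal R$ be the curvature operators, all in parallel frames. By the Riccati equation, $\Delta=V-V_0$ satisfies
$$\Delta'=-V\Delta-\Delta V_0-(\mathcal R-\mathcal R_0).$$
We have $V\ge0$ and $V_0\ge\lambda$, so in the Hilbert--Schmidt norm $\|\Delta\|'\le-\lambda\|\Delta\|+C\rho e^{\Lambda|t|}$. Let $t_1=\log(1/\rho)/(\chi+\Lambda)$. Both geodesics are longer than $t_1+1$, by our assumption on $m$. Also, $\int_{-t_1}^0\lambda\ge\chi t_1-C$ by lemma \ref{alph}. Therefore
$$\|\Delta(0)\|\le Ce^{-\chi t_1}+C\rho e^{\Lambda t_1}\le C\rho^\tau.$$
The Hessian of $F_\alpha^-$ is a smooth function of the final tangent vector and of $V(0)$. This proves the first half of \eqref{holder}, and the second is its reversed form.

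By \eqref{holder} and Taylor's formula, $F_\alpha^-+F_\beta^+$ has an interior minimum in the ball $|e|\le C_2\rho$, provided that $C_2$ is large and $\rho$ is small. This minimum must be at $z$. On $Q^-\times Q^+$ we obtain
\begin{align*}
z-z_0&=-H^{-1}(u^-+u^+)+O(\rho^{1+\tau}),\\
\zeta-\zeta_0&=u^-+A^-(z-z_0)+O(\rho^{1+\tau}),\\
\ell(\alpha,\beta)&=F^-_\alpha(z_0)+F^+_\beta(z_0)-\tfrac12(u^-+u^+)\cdot H^{-1}(u^-+u^+)+O(\rho^{2+\tau}).
\end{align*}
In particular $(z,\zeta)$ is within $C\rho$ of $(z_0,\zeta_0)$, so the rectangles have bounded overlap. The linear map $(u^-,u^+)\mapsto(z-z_0,\zeta-\zeta_0)$ defined by the first two lines is bounded, with bounded inverse. Since $|\xi|\rho^{2+\tau}=\rho^{\tau/2}$, on $Q^-\times Q^+$ we have
$$\theta_Q(z,\zeta)\,e^{i\xi\ell}=b^-(\alpha)\,b^+(\beta)\,\Theta\Big(\frac{u^-}\rho,\frac{u^+}\rho\Big)\,e^{-i\xi u^-\cdot H^{-1}u^+}+O(\rho^{\tau/2}).$$
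Here $|b^\pm|=1$, and $\Theta$ is smooth with uniformly bounded support and derivatives.

By Fourier inversion, $\Theta$ is a superposition, of bounded total mass, of products of a unimodular function of $u^-$ and one of $u^+$. Apply lemma \ref{shadow}(b) with source $z_0$ and $t=1$ to the first $m'$ letters of $\beta$, where $\delta_{m'}$ is comparable to $1/|\xi|$. It shows that the law of $H^{-1}u^+$ gives mass at most $C|\xi|^{-s}$ to balls of radius $1/|\xi|$. The reversed form gives the same for $u^-$. By lemma \ref{fup}, applied to conditional expectations given $u^\pm$, the main term is the kernel of an operator of norm at most $C|\xi|^{\nu/2-s}$.

We now sum over $Q$, using the Cauchy--Schwarz inequality and the bounded overlap:
\begin{align*}
|\langle f,\mT g\rangle|&\le C\sum_Q\Big(|\xi|^{\nu/2-s}+\rho^{\tau/2}\sqrt{P(Q^-)P(Q^+)}\Big)\|f1_{Q^-}\|\,\|g1_{Q^+}\|\\
&\le C\big(|\xi|^{\nu/2-s}\rho^{-\nu}+\rho^{\tau/2}\big)\|f\|\,\|g\|.
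\end{align*}
Finally, $|\xi|^{\nu/2-s}\rho^{-\nu}=|\xi|^{\nu-s}\rho^{\nu\tau/4}\le|\xi|^{\tau/24-\tau/12}$ and $\rho^{\tau/2}\le|\xi|^{-\tau/6}$.
\end{proof}

\begin{Prop}\label{length}
There is a $C$ with the following property. Let $0<r<1/2$, let $h$ be any word, and let $W$ be a random word with at least $C\log(1/r)$ letters. Then $L=d(\tilde x,hW\tilde y)$ lies in any given interval of length $r$ with probability at most $Cr$.
\end{Prop}

\begin{proof}
We first check that increments of length depend very little on the remote past. Let $p=g^{-1}\tilde x$, where the word $g$ ends with $\alpha\in\mA^m$, and let $p'=\alpha^{-1}o$. Let $q=\beta\tilde y$ for some word $\beta$, or $q=\beta o$ for some nonempty word $\beta$. We claim that
\begin{equation}\label{past}
d(p,q)-d(p,o)=d(p',q)-d(p',o)+O(\delta_m).
\end{equation}
Put $f=d(p,\cdot)-d(p',\cdot)$. Let $z\in[q,p]$ and $z'\in[q,p']$ be the points at distance $d(q,o)$ from $q$. Both are within $2C_0\eta$ of $o$. The reversed form of lemma \ref{shadow}(a) gives $d(z,z')\le C\delta_m$, so $f(q)=f(z)+O(\delta_m)$. The same statement, with $t=1$ and sources in $\overline B(o,2C_0\eta)$, gives $|\nabla f|\le C\delta_m$ on that ball. Hence $f(z)=f(o)+O(\delta_m)$, which proves \eqref{past}.

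Now let $|\xi|\le1/r$ be large. Let $m$ be the least integer with $\delta_m\le|\xi|^{-3}$, and let $J=\lceil48/\tau\rceil$. Write $W=\alpha_0\cdots\alpha_Jh'$ with $\alpha_j\in\mA^m$, and condition on $h'$. Applying \eqref{past} at the end of each block gives
$$L=\sum_{j=1}^J\ell(\alpha_{j-1},\alpha_j)+\sum_{j=0}^Jb_j(\alpha_j)+O(|\xi|^{-3})$$
for some real functions $b_j$. By lemma \ref{op},
$$|\mathbb E\,e^{i\xi L}|\le\|\mT\|^J+C|\xi|^{-2}\le C|\xi|^{-2}.$$
Esseen's inequality \cite{Es} bounds the probability in question by $Cr\int_{-1/r}^{1/r}|\mathbb E\,e^{i\xi L}|\,d\xi$, which is at most $Cr$.
\end{proof}

\section{Blocking Light in Arbitrary Rank}

In this section we prove theorem \ref{main}. We isolate a property that passes to products, and then verify it for the factors supplied by rank rigidity.

\begin{Def}[Scattering]
A compact $n$-manifold $M$ scatters light if the following holds for all $x,y\in M$, all $\epsilon>0$, and all sufficiently small $r>0$. There is a random constant speed geodesic $\gamma:[0,1]\to M$ from $x$ to $y$, of length between $1$ and $r^{-\epsilon}$, such that
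$$P\{\gamma(t)\in B(z,r)\}\le\frac{r^{n-\epsilon}}{t^n(1-t)^n}\qquad\text{for all $z\in M$ and $t\in(0,1)$}.$$
\end{Def}

If two manifolds scatter light, then so does their Riemannian product: choose the two components independently.

\begin{Prop}\label{one}
A compact nonpositively curved manifold of rank one scatters light.
\end{Prop}

\begin{proof}
Use the alphabet of section 4, with $s>\nu-\epsilon/2$ as well. Let $W$ be a random word with $N=\lceil\log^2(1/r)\rceil$ letters, and let $\gamma$ be the projection of $\sigma_W$. Its length $L$ lies between $0.99NT$ and $1.01NT$. By reversal we may assume that $t\le1/2$. We may also assume that $t\ge r$, since otherwise the required bound exceeds $1$.

Let $h$ consist of the first $\lfloor3N/4\rfloor$ letters, and let $\sigma$ be the unit speed ray from $\tilde x$ through $ho$. Every time $u\le0.51NT$ is within a constant of $d(\tilde x,W_jo)$ for some $j\le0.6N$. By lemma \ref{shadow}(a) and convexity, $d(\sigma(u),\sigma_W(u))\le C\delta_{\lfloor N/10\rfloor}\le r$ at all such times. So if $\gamma(t)\in B(z,r)$, then $tL$ belongs to the set
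$$I_h=\{u\in[t,0.51NT]\mid\sigma(u)\text{ projects into }B(z,2r)\}.$$
This set depends only on $h$, and it is covered by $CN$ intervals of length $4r$. By proposition \ref{length},
$$P\{tL\in I_h\mid h\}\le CNr/t.$$

Next we bound the probability that $I_h$ is nonempty. For each $j\le0.6N$, condition on $W_j$ and apply lemma \ref{shadow}(b) to the boundedly many lifts of $z$ near $W_jo$. This shows that $I_h$ contains a time $u\ge1$ with probability at most $CNr^s$. If $I_h$ contains a time in $[t,1]$, then $\sigma(1)$ lies in one of boundedly many fixed balls of radius $Cr/t$. By the same lemma, this has probability at most $C(r/t)^s$. Altogether,
$$P\{\gamma(t)\in B(z,r)\}\le CN^2(r/t)^{s+1}\le r^{n-\epsilon}t^{-n}$$
for small $r$.
\end{proof}

Now let $G$ be a connected semisimple Lie group with finite center and no compact factors. Let $X=Go$ be its symmetric space, and let $\Gamma\subset G$ be an irreducible cocompact lattice acting freely on $X$. Bj\"orklund, Einsiedler and Gorodnik proved exponential mixing of all orders for this setting \cite[theorem 1.1 and the discussion following it]{BEG}. We need the following consequence. There are $C,c>0$ and an integer $b$ such that, for $j=2,3$, smooth functions $f_i$ on $\Gamma\backslash G$, and $g_i\in G$,
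\begin{equation}\label{mix}
\Big|\int\prod_{i=1}^jf_i(\omega g_i)\,d\omega-\prod_{i=1}^j\int f_i\Big|\le Ce^{-c\min_{i\ne i'}d(g_io,g_{i'}o)}\prod_{i=1}^j\|f_i\|_{C^b}.
\end{equation}
Here $d\omega$ is the invariant probability measure.

\begin{Prop}\label{sym}
The locally symmetric space $M=\Gamma\backslash X$ scatters light.
\end{Prop}

\begin{proof}
Identify $T_oX$ with the subspace $\mathfrak p$ of the Cartan decomposition. Let $T=\log^2(1/r)$, and let $dH$ be normalized Lebesgue measure on $\{H\in\mathfrak p\mid T\le|H|\le2T\}$. Let $f_x,f_y$ be bump functions equal to $1$ on the balls of radius $r$ about $x,y$, and supported in the balls of radius $2r$. Let $f_z$ be a similar function about $z$, with radii $3r$ and $6r$. We regard them as functions on $\Gamma\backslash G$, with $C^b$ norms at most $Cr^{-b}$.

By \eqref{mix}, the measure $f_x(\omega)f_y(\omega e^H)\,d\omega\,dH$ has mass at least $C^{-1}r^{2n}$. Choose $(\omega,H)$ according to its normalization. The geodesic $t\mapsto\omega e^{tH}o$ starts within $2r$ of $x$ and ends within $2r$ of $y$. By convexity, there is a geodesic $\gamma$ from $x$ to $y$ that stays within $2r$ of it at all times. The situation is symmetric under reversal of time, so it suffices to prove that
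$$\iint f_x(\omega)f_z(\omega e^{tH})f_y(\omega e^H)\,d\omega\,dH\le Cr^{3n}t^{-n}\qquad(0<t\le1/2).$$

If $tT\ge T^{3/4}$, this follows from \eqref{mix} with $j=3$. If $tT<T^{3/4}$, then $F_H(\omega)=f_x(\omega)f_z(\omega e^{tH})$ has $C^b$ norm at most $Cr^{-2b}e^{CT^{3/4}}$. By \eqref{mix} with $j=2$, the integral is at most
$$Cr^n\iint F_H\,d\omega\,dH+r^{3n}.$$
It therefore remains to show that $\int f_z(\omega e^{tH})\,dH\le C(r/t)^n$ for each $\omega$.

Let $\mu$ be the image of Lebesgue measure under $\exp_p$, where $p\in X$ is a lift of $\omega o$. Its density is the product over the positive roots, with multiplicity, of $\alpha/\sinh\alpha$, evaluated at the Cartan projection. The logarithm of this density is Lipschitz. So if $\iota$ is the injectivity radius of $M$, then $\mu(B(\tilde z,6r))\le Cr^n\mu(B(\tilde z,\iota))$ for every lift $\tilde z$ of $z$. The balls $B(\tilde z,\iota)$ are disjoint, and the relevant ones lie in $B(p,2tT+2\iota)$. Hence
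$$\int f_z(\omega e^{tH})\,dH\le Cr^n\,\frac{(tT+1)^n}{(tT)^n}\le C(r/t)^n.$$
\end{proof}

We need two structure theorems for a compact nonpositively curved manifold. Write $X=\mR^k\times X_1$, where $X_1$ has no Euclidean factor.
\begin{itemize}
\item The elements of $\Gamma$ that translate $\mR^k$ and act trivially on $X_1$ form a lattice $\Gamma_0$ in $\mR^k$ (Eberlein \cite{Eb2}).
\item If $k=0$, then $M$ is finitely covered by a Riemannian product of rank one manifolds and locally symmetric spaces as in proposition \ref{sym}. This combines the rank rigidity theorem \cite{Ba,BuSp} with Eberlein's theorem on lattices in reducible spaces \cite{Eb1}.
\end{itemize}

\begin{proof}[Proof of theorem \ref{main}]
We begin with the lower bound, for which we may assume that $k<n$. The preimage of a shade in a finite cover is a shade of the same dimension, so we may pass to finite covers.

The group $\Gamma$ normalizes $\Gamma_0$, so a subgroup of finite index containing $\Gamma_0$ acts on $\mR^k$ by translations. These translations form a free abelian group, of rank $b$ say. After passing to a further subgroup of finite index, $\Gamma_0$ is a direct summand of this group. Then $\Gamma=\Gamma_0\times\Gamma_1$. Since $\Gamma_0$ is cocompact in $\mR^k$, the torsion free group $\Gamma_1$ acts properly discontinuously on $X_1$. Thus $M$ projects onto the compact manifold $M_1=\Gamma_1\backslash X_1$, of dimension $n-k$. By the second structure theorem and propositions \ref{one} and \ref{sym}, we may assume that $M_1$ scatters light.

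Fix $\epsilon>0$ and a small $r$. Let $\gamma_1$ be the corresponding random geodesic in $M_1$ between the projections of $x$ and $y$. If $k=0$, put $\gamma=\gamma_1$. If $k\ge1$, fix a lift $(x_0,x_1)$ of $x$, and lift $\gamma_1$ to a geodesic $[x_1,y_1]$ in $X_1$. Using $\Gamma_0$, choose a lift $(y_0,y_1)$ of $y$ with $1\le|y_0-x_0|\le C$. Let $\gamma$ be the projection to $M$ of the geodesic between these two lifts. In both cases $\gamma$ joins $x$ to $y$, projects to $\gamma_1$, and has length at most $L=Cr^{-\epsilon}$.

For $z\in K$, let $\Theta_z$ be the set of times at which some realization of $\gamma$ lies in $K\cap B(z,r/2)$. It is contained in $[c/L,1-c/L]$, where $c=d(K,\{x,y\})$. Choose a maximal $r/(2L)$-separated subset $\Theta'_z\subset\Theta_z$. If $k=0$, we use the trivial bound $|\Theta_z'|\le CL/r$.

Suppose that $k\ge1$. The lifts of a given point of $M$ within distance $L+1$ of $(x_0,x_1)$ differ by elements of $\Gamma$ of word length at most $CL$. Their $\mR^k$-coordinates therefore take at most $CL^b$ values. If $t\in\Theta_z$, then
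$$|x_0+t(y_0-x_0)-z_0|\le r/2,$$
where $y_0$ and $z_0$ are such values for $y$ and $z$. So $\Theta_z$ is covered by $CL^{2b}$ intervals of length $r$, and $|\Theta'_z|\le CL^{2b+1}$.

If $\gamma$ meets $K\cap B(z,r/2)$, then for some $t\in\Theta_z'$ the point $\gamma_1(t)$ is within $r$ of the projection of $z$. By scattering, this has probability at most $C|\Theta_z'|L^nr^{n-k-\epsilon}$. But $\gamma$ always meets $K$. Hence
$$1\le C\,\mN(K,r/2)\,L^{n+2b+1}\,r^{\,n-\max(k,1)-\epsilon}$$
for all small $r$. Letting $r\to0$ and then $\epsilon\to0$ gives $\ldim K\ge n-\max(k,1)$.

It remains to attain the bound. If $k\le1$, take a small sphere about $x$. Otherwise suppose that $M$ is finitely covered by a product $\mathbb T^k\times M'$, with $\mathbb T^k$ flat. Choose finite sets $F\subset\mathbb T^k$ and $F'\subset M'$ such that $F\times F'$ contains all the lifts of $x$ and $y$. The midpoints of the geodesics between points of $F$ form a finite set. Let $B$ consist of those that are not in $F$. Let $S$ be a union of small spheres about the points of $F'$, and put
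$$K'=(B\times M')\cup(F\times S).$$
This compact set misses $F\times F'$ and has dimension $n-k$.

Consider a geodesic between two points of $F\times F'$. If its torus component is not constant, then that component has a subsegment meeting $F$ exactly in its endpoints, and the midpoint of this subsegment lies in $B$. If the torus component is constant, then the geodesic crosses $F\times S$. So the image of $K'$ in $M$ is a shade of dimension $n-k$.
\end{proof}

\end{document}
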